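\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gL}{\varLambda}
\newcommand{\gG}{\varGamma}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Model sets from their eigenfunctions]
{A direct proof of the characterization \\[1mm]
of regular model sets by dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short and self-contained proof of the theorem of Baake,
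  Lenz and Moody that characterizes the hulls of repetitive regular
  model sets in a $\sigma$-compact locally compact Abelian group. The
  eigenfunctions map the point set into a compact group. We take the
  closure of its image as the window, and the subgroup generated by
  the window as the internal group. One inclusion, which comes from the
  Meyer property, shows that this is a cut and project scheme. Neither
  a completion nor any diffraction theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Model sets are the standard mathematical description of perfect
quasicrystals. They are obtained from a lattice in a product
$G\times H$, by keeping the points whose $H$-coordinate lies in a
window and projecting them to $G$. The internal group $H$ and the
window cannot be seen in the resulting point set. It is thus natural
to ask how one recognizes a model set, and how one recovers these data
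from it.

Baake, Lenz and Moody answered this question in terms of the dynamical
system formed by the translates of the set and their limits. Their
result \cite[Thm.~1]{BLM} reads as follows; the terms are explained in
Section~\ref{notions}.

\begin{theorem}\label{main}
  Let $(\XX,G)$ be a point set dynamical system over a
  $\sigma$-compact locally compact Abelian group $G$. Then, $\XX$ is
  the hull of a repetitive regular model set if and only if it has the
  following four properties.
\begin{itemize}
\item[(1)] Every $\gG\in\XX$ is a Meyer set.
\item[(2)] The system is minimal and uniquely ergodic.
\item[(3)] Its dynamical spectrum is pure point, and its
  eigenfunctions are continuous.
\item[(4)] For almost every $\gG\in\XX$, no other element of\/ $\XX$
  gives all eigenfunctions the same values as $\gG$.
\end{itemize}
\end{theorem}

Necessity goes back to Schlottmann \cite{Sch2}, and the difficulty lies
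in sufficiency, where an internal group has to be found. In
\cite{BLM}, it is obtained as a completion with respect to the
autocorrelation, by the method of \cite{BM}. Spectral theory then
identifies the torus of this scheme with the compact group defined by
the eigenfunctions, and the uniform distribution theorem of \cite{Moo2}
gives the regularity of the window. For $G=\RR^d$, Aujogue \cite{Au1}
characterized repetitive model sets that need not be regular, by means
of the Ellis semigroup and regional proximality; see also the survey
\cite{ABKL}. He later gave a much shorter proof of that result for
second countable groups \cite{Au2}, which is the simplest earlier
argument known to us. It verifies the hypothesis of Schlottmann's
intrinsic characterization \cite[Thm.~2]{Sch1} and leaves the
construction of the scheme, again by a completion, to that theorem. It
does not treat the regularity of the window. A different
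characterization of regular model sets, by almost periodicity, is
derived in \cite{LRS} from Meyer's embedding theorem.

The point of this paper is that the internal group is already present
in the dynamical system. The eigenfunctions define a homomorphism
$\iota$ from $G$ into a compact group $\TT$. For a suitable
$\gL\in\XX$, we put
\[
   W \, := \, \overline{\iota(\gL)} \, \subset \, \TT
   \qquad\mbox{and}\qquad
   H \, := \, \mbox{the subgroup of $\TT$ generated by $W$}.
\]
The proof of sufficiency then has three steps. First, we find an open
set $U\subset\TT$ that contains all non-singular points of $W$ and
satisfies
\[
   (W-W)\cap U \; \subset \; W .
\]
Second, this inclusion allows us to declare $W$ a compact
neighbourhood of $0$ in $H$. The graph of $\iota$ over $H$ is then a
lattice, and $\gL$ is the model set with window $W$. Third, the
boundary of $W$ misses $U$. It thus consists of singular points, and
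is a null set by (4). For the Fibonacci chain, $\TT$ is a two-torus,
$W$ is a segment of irrational slope, and $H$ is the line through this
segment with its usual topology.

Several ingredients have precedents. For discrete $G$, one can use
$\TT$ itself as the internal group, and the choice of $W$ is then the
classical description of almost automorphic sequences; see \cite{Paul}
and, in the language of model sets, \cite{BJL,CDGJ}. The Meyer property
is used to turn approximate coincidences into exact ones in
\cite[Sec.~5]{BLM} and in \cite{Au2}. Refining the topology of a group
along a subset that is locally a subgroup is a familiar device from Lie
theory, which Machado applied to compact approximate subgroups
\cite[Thm.~4.1]{Mac}; our Lemma~\ref{internal} is an elementary
relative of his result. The contribution here is the inclusion above,
and the observation that it yields the scheme, the window and its
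regularity at once.

Section~\ref{notions} fixes the notation and collects standard facts.
The construction is carried out in Section~\ref{construction}, and
sufficiency follows in Section~\ref{sufficiency}. To make the proof
complete, Section~\ref{necessity} gives a short version of the known
argument for necessity. Section~\ref{further} records what the
construction says about the non-regular and the crystallographic
cases. Beyond textbook topology and harmonic analysis, the proof of
Theorem~\ref{main} quotes only the equivalence of repetitivity and
minimality. No metrizability is assumed.

\section{Basic notions and standard facts}\label{notions}

Throughout, $G$ is a $\sigma$-compact locally compact Abelian (LCA)
group. Measures are Radon measures. A Haar measure of an LCA group $H$
is denoted by $\theta_H$, and has total mass $1$ when $H$ is a torus in
the sense of Paragraph~\ref{torus}.

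\subsection{Point sets and their hulls}

A set $\gL\subset G$ is \emph{locally finite} if it has finitely many
points in each compact set; such a set is closed. It is
\emph{uniformly discrete} if $0$ has a neighbourhood that contains no
non-zero element of $\gL-\gL$, and \emph{relatively dense} if
$\gL+K=G$ for some compact $K$. A \emph{Meyer set} is a uniformly
discrete and relatively dense set with $\gL-\gL\subset\gL+F$ for some
finite $F$. In this case, $\gL-\gL$ is locally finite, and so is
\begin{equation}\label{meyer}
   \gL-(\gL-\gL) \; \subset \; \gL-\gL-F \; \subset \; \gL+F-F .
\end{equation}
We call $\gL$ \emph{repetitive} if
$\{t\in G : (\gL-t)\cap K=\gL\cap K\}$ is relatively dense for each
compact $K$.

The uniformly discrete subsets of $G$ carry the \emph{local topology}.
Here, $\gG_i\to\gG$ means that, for every compact $K\subset G$ and
every neighbourhood $V$ of $0$, one eventually has
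$(v_i+\gG_i)\cap K=\gG\cap K$ with some $v_i\in V$. This topology is
Hausdorff, and $G$ acts continuously by $\gG\mapsto\gG-t$. A
\emph{point set dynamical system} $(\XX,G)$ is given by a non-empty,
compact and invariant set $\XX$ of uniformly discrete sets. The
\emph{hull} $\XX(\gL)$ is the closure of the orbit of $\gL$.

\begin{fact}\label{repetitive} \cite{Sch2}
  A Meyer set is repetitive if and only if its hull is minimal. \qed
\end{fact}

For $A\subset G$, we write
$\XX[A]:=\{\gG\in\XX : \gG\cap A\neq\varnothing\}$.

\begin{fact}\label{hit}
  The set\/ $\XX[A]$ is open if $A$ is open, and closed if $A$ is
  compact.
\end{fact}
\begin{proof}
Let $\gG_i\to\gG$. If $A$ is open and $x\in\gG\cap A$, take $K=\{x\}$
and $V$ with $x-V\subset A$, to see that $\gG_i$ eventually meets $A$.
If $A$ is compact and misses $\gG$, take a compact $V$ so small that
$K=A+V$ misses $\gG$, to see that $\gG_i$ eventually misses $A$.
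\end{proof}

Let $\mu$ be an invariant probability measure on $\XX$. An
\emph{eigenfunction} is a non-zero $f\in L^2(\XX,\mu)$ with
$f(\,\cdot\,-t)=\chi_f(t)f$ for all $t\in G$, where $\chi_f$ is a
continuous character of $G$. A \emph{continuous eigenfunction} is a
non-zero continuous function that satisfies this identity at every
point. Property (3) says that the eigenfunctions span a dense subspace
of $L^2(\XX,\mu)$ and that each is represented by a continuous
eigenfunction. Property (4) refers to these representatives.

\subsection{Cut and project schemes}

A \emph{cut and project scheme} (CPS) $(G,H,\LL)$ consists of an LCA
group $H$ and a discrete co-compact subgroup $\LL\subset G\times H$
whose projection to $G$ is injective and whose projection to $H$ has
dense range. For $A\subset H$, put
\[
   \oplam(A) \, := \,
   \{t\in G : (t,h)\in\LL \mbox{ for some } h\in A\}.
\]
This set is locally finite when $A$ is compact. A \emph{window} is a
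non-empty compact set $W\subset H$ with $W=\overline{W^\circ}$, and a
\emph{model set} is a translate of $\oplam(W)$ for some window $W$. It
is \emph{regular} if $\theta_H(\partial W)=0$, and \emph{generic} if
$\oplam(\partial W)=\varnothing$.

\begin{fact}\label{weil}
  Let $(G,H,\LL)$ be a CPS, and let $q$ be a continuous homomorphism
  from $G\times H$ onto a compact group\/ $\TT$, with kernel $\LL$. A
  compact set $B\subset H$ is a null set if and only if the
  $\sigma$-compact set $q(G\times B)\subset\TT$ is a null set.
\end{fact}
\begin{proof}
As $(G\times H)/\LL$ is compact, $q$ identifies it with $\TT$. For
compact $K\subset G$ and suitably normalized Haar measures, Weil's
formula \cite[Ch.~3]{RS} gives
\[
   \theta_G(K)\,\theta_H(B) \; = \; \int_\TT
   \mathrm{card}\bigl((K\times B)\cap q^{-1}(z)\bigr)\dd\theta_\TT(z).
\]
The integrand is non-zero precisely on $q(K\times B)$. Now, cover $G$
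by countably many compact sets $K$ of positive measure.
\end{proof}

\subsection{Torus parametrizations}\label{torus}

As in \cite{BLM}, the word torus stands for any compact Abelian group.

\begin{definition}
  A \emph{torus parametrization} of $(\XX,G)$ is a continuous map
  $\beta\!:\,\XX\longrightarrow\TT$ into a torus, together with a
  continuous homomorphism $\iota\!:\,G\longrightarrow\TT$ with dense
  range, such that
\[
   \beta(\gG-t) \, = \, \beta(\gG)+\iota(t)
   \qquad\mbox{for all $\gG\in\XX$ and $t\in G$}.
\]
  A point $z\in\TT$ is \emph{singular} if the fibre $\beta^{-1}(z)$
  has more than one element.
\end{definition}

The image of $\beta$ is compact and dense, so $\beta$ is onto. The set
of singular points is invariant under $\iota(G)$. For any invariant
probability measure $\mu$ on $\XX$, the image measure is invariant
under $\iota(G)$, hence under $\TT$, so that
\begin{equation}\label{haar}
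   \mu\circ\beta^{-1} \, = \, \theta_\TT .
\end{equation}

\begin{fact}\label{eigen}
  Let $(\XX,G)$ be minimal and $\gL\in\XX$. There is a torus
  parametrization with $\beta(\gL)=0$ such that
  $\beta(\gG)=\beta(\gG')$ if and only if $f(\gG)=f(\gG')$ for all
  continuous eigenfunctions $f$.
\end{fact}
\begin{proof}
By minimality, a continuous eigenfunction has constant modulus. It is
thus a multiple of a member of the set $\mathcal{F}$ of continuous
eigenfunctions with $f(\gL)=1$. Put
$\beta(\gG):=(f(\gG))_{f\in\mathcal{F}}$ and
$\iota(t):=(\chi_f(t))_{f\in\mathcal{F}}$. Both maps take values in a
product of circles, which we write additively. Since
$\beta(\gL-t)=\iota(t)$ and the orbit of $\gL$ is dense, $\beta$ maps
$\XX$ into $\TT:=\overline{\iota(G)}$.
\end{proof}

\section{Consequences of a non-singular point:
The window and the internal group}\label{construction}

This section is purely topological. We work in the following setting.
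\begin{itemize}
\item[\textbf{(N)}] $\beta\!:\,\XX\longrightarrow\TT$ is a torus
  parametrization of a point set dynamical system, and $\gL\in\XX$ is
  a Meyer set with $0\in\gL$ and $\beta^{-1}(0)=\{\gL\}$.
\end{itemize}
In particular, $\gL-t$ is the only element of the fibre over
$\iota(t)$, for every $t\in G$.

\subsection{The window}

By \eqref{meyer}, there is an open neighbourhood $V$ of $0$ in $G$ with
\begin{equation}\label{V}
   V\cap\bigl(\gL-(\gL-\gL)\bigr) \, = \, \{0\}.
\end{equation}
Define two subsets of $\TT$ by
\[
   W \, := \, \overline{\iota(\gL)}
   \qquad\mbox{and}\qquad
   U \, := \, \{z\in\TT :
   \mbox{every $\gG\in\beta^{-1}(z)$ meets $V$}\}.
\]
The set $W$ is compact and contains $0$. The set $U$ is open, because
its complement $\beta(\XX\setminus\XX[V])$ is compact by
Fact~\ref{hit}.

\begin{lemma}\label{key}
  Under\/ {\rm\textbf{(N)}}, the following holds.
\begin{itemize}
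\item[(a)] $\iota^{-1}(W)=\gL$.
\item[(b)] Every non-singular point of\/ $W$ lies in $U$. In
  particular, $0\in\iota(\gL)\subset U$.
\item[(c)] $(W-W)\cap U\subset W$.
\end{itemize}
\end{lemma}
\begin{proof}
The set $\beta(\XX[\{0\}])$ is compact by Fact~\ref{hit}, and it
contains $\iota(x)=\beta(\gL-x)$ for all $x\in\gL$. Hence it contains
$W$. In other words, over each $z\in W$ there lies some $\gG$ with
$0\in\gG$. If $z$ is non-singular, this $\gG$ is the whole fibre, which
proves (b). If $z=\iota(t)$, then $\gG=\gL-t$ and so $t\in\gL$. This
proves (a), the other inclusion being trivial.

For (c), let $t\in\gL-\gL$ with $\iota(t)\in U$. Then, $\gL-t$ meets
$V$, and by \eqref{V} it can only do so at $0$. Thus, $t\in\gL$, and
we have shown $\iota(\gL-\gL)\cap U\subset W$. Since
$\iota(\gL-\gL)$ is dense in $W-W$, while $U$ is open and $W$ is
closed, (c) follows.
\end{proof}

\subsection{The internal group}

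Let $H$ be the subgroup of $\TT$ that is algebraically generated by
$W$.

\begin{lemma}\label{internal}
  There is an LCA group topology on $H$ that is finer than the one
  induced by\/ $\TT$, agrees with it on $W$, and makes $W\cap U$ an
  open set.
\end{lemma}
\begin{proof}
Let $O$ run through the symmetric open neighbourhoods of $0$ in $\TT$
that are contained in $U$. By Lemma~\ref{key}(c) and $0\in W$, we have
\[
   N_O \, := \, (W-W)\cap O \, = \, W\cap O .
\]
The first description shows that $N_O$ is symmetric, and the second
that $N_{O'}-N_{O'}\subset N_O$ whenever $O'-O'\subset O$. Moreover,
$0\in N_O\cap N_{O'}=N_{O\cap O'}$. So, the sets $N_O$ form a
neighbourhood base at $0$ for a group topology on $H$, see
\cite[Ch.~III.1.2]{Bou}. It is finer than the topology induced by
$\TT$, hence Hausdorff.

For $w\in W$, we have $W\cap(w+O)\subset w+N_O$, so the two topologies
agree on $W$. Therefore, $W$ is compact in $H$. As $W\supset N_O$ is a
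neighbourhood of $0$, the group $H$ is locally compact. Finally, let
$w\in W\cap U$ and choose $O$ with $w+O\subset U$. Then,
\[
   w+N_O \, = \, w-N_O \; \subset \; (W-W)\cap U
   \; \subset \; W\cap U ,
\]
so $W\cap U$ is open in $H$.
\end{proof}

From now on, $H$ carries this topology, and $W^\circ$ and $\partial W$
are taken in $H$.

\subsection{The lattice}

Consider the continuous homomorphism
\[
   q\!:\; G\times H\longrightarrow\TT , \qquad
   q(t,h) \, := \, h-\iota(t),
\]
and its kernel $\LL=\{(t,\iota(t)) : t\in G,\ \iota(t)\in H\}$.

\begin{prop}\label{scheme}
  Under\/ {\rm\textbf{(N)}}, the map $q$ is onto, $(G,H,\LL)$ is a
  CPS, $W$ is a window, and
  $\gL=\oplam(W)=\oplam(W^\circ)$. Moreover, all points of
  $q(G\times\partial W)$ are singular.
\end{prop}
\begin{proof}
If $(t,h)\in\LL$ lies in the neighbourhood $V\times W$ of $(0,0)$, then
$t\in\gL\cap V=\{0\}$ by Lemma~\ref{key}(a) and \eqref{V}. So, $\LL$ is
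discrete. Choose a compact $K$ with $\gL-K=G$. The compact set
$q(K\times W)=W-\iota(K)$ contains $\iota(G)$, and thus equals $\TT$.
Hence, $q$ is onto and $G\times H=\LL+(K\times W)$, so $\LL$ is
co-compact.

Being a graph, $\LL$ projects injectively to $G$. Its projection to
$H$ contains $\iota(\gL)$, which is dense in $W$ by
Lemma~\ref{internal}. The closure of this projection is thus a
subgroup that contains $W$, and so is all of $H$.

By Lemmas~\ref{key}(b) and~\ref{internal}, we have
$\iota(\gL)\subset W\cap U\subset W^\circ$. This gives
$W=\overline{W^\circ}$ and, with Lemma~\ref{key}(a),
$\gL=\oplam(W)=\oplam(W^\circ)$. It also gives
$\partial W\subset W\setminus U$. By Lemma~\ref{key}(b), all points of
$\partial W$ are singular, and so are those of
$\partial W-\iota(G)=q(G\times\partial W)$.
\end{proof}

\section{The proof of sufficiency in Theorem~\ref{main}}
\label{sufficiency}

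Assume (1)--(4), and let $\mu$ be the invariant probability measure. By
(4), some $\gL\in\XX$ is separated from all other elements by the
continuous eigenfunctions. The same is true for its translates, and
$\gL$ is a Meyer set by (1), so we may assume $0\in\gL$.
Fact~\ref{eigen} now puts us in the setting \textbf{(N)}, and
$\gL=\oplam(W)$ is a model set by Proposition~\ref{scheme}. Minimality
gives $\XX=\XX(\gL)$, and $\gL$ is repetitive by Fact~\ref{repetitive}.

The $\sigma$-compact set $N:=q(G\times\partial W)$ consists of singular
points. Thus, $\beta^{-1}(N)$ lies in the exceptional set of (4), and
\eqref{haar} gives $\theta_\TT(N)=\mu(\beta^{-1}(N))=0$. By
Fact~\ref{weil}, $\theta_H(\partial W)=0$, so $\gL$ is regular. \qed

\begin{remark}
  The argument uses only minimality, one Meyer set in place of (1), and
  the separation property (4) for the continuous eigenfunctions and
  some invariant measure. The Meyer set has to be one that these
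  functions separate from all other elements.
\end{remark}

\section{The proof of necessity in Theorem~\ref{main}}\label{necessity}

Let $\XX=\XX(\gL)$ for a repetitive regular model set $\gL$. After a
translation, $\gL=\oplam(W)$ for a CPS $(G,H,\LL)$ and a window $W$
with $\theta_H(\partial W)=0$. We construct Schlottmann's torus
parametrization \cite{Sch2} from its graph, in the spirit of Keller and
Richard \cite{KR}. As in \cite{LM,BLM}, the stabilizer of the window
has to be factored out.

\subsection{The torus parametrization of a model set}

Let $q\!:\,G\times H\longrightarrow\TT:=(G\times H)/\LL$ be the
quotient map, which is open, and put $\iota(t):=q(-t,0)$. The
continuous homomorphism $h\mapsto q(0,h)$ is injective, and we use it
to view $H$ as a subgroup of $\TT$. The symbols $W^\circ$ and
$\partial W$ still refer to the topology of $H$. As before, we have
$q(t,h)=h-\iota(t)$, and $\iota(t)=h$ for $(t,h)\in\LL$. Thus,
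$\iota(G)\cap H$ is dense in $H$. Since $\TT=H+\iota(G)$, it follows
that $\iota(G)$ is dense in $\TT$.

For $z=q(x,h)\in\TT$ and $A\subset H$, put
\[
   \oplam_z(A) \, := \, \{t\in G : z+\iota(t)\in A\}
   \, = \, x+\oplam(A-h).
\]
This set meets $C\subset G$ if and only if $z\in q(C\times A)$. Define
\[
   \YY \, := \, \{(\gG,z)\in\XX\times\TT :
   \oplam_z(W^\circ)\subset\gG\subset\oplam_z(W)\}.
\]
Clearly, $\YY$ contains $(\gL,0)$ and is invariant under
$(\gG,z)\mapsto(\gG-t,z+\iota(t))$.

\begin{lemma}\label{graph}
  The set\/ $\YY$ is compact and projects onto\/ $\XX$. For
  $(\gG,z)\in\YY$, the closure of $\iota(\gG)$ in\/ $\TT$ is $W-z$.
\end{lemma}
\begin{proof}
Let $(\gG,z)\notin\YY$. If there is a
$t\in\oplam_z(W^\circ)\setminus\gG$, choose a compact neighbourhood $C$
of $t$ that misses $\gG$. Otherwise, there is a
$t\in\gG\setminus\oplam_z(W)$, and we choose $C$ to miss
$\oplam_z(W)$. By Fact~\ref{hit}, the set
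\[
   (\XX\setminus\XX[C])\times q(C^\circ\times W^\circ)
   \qquad\mbox{or}\qquad
   \XX[C^\circ]\times\bigl(\TT\setminus q(C\times W)\bigr),
\]
respectively, is an open neighbourhood of $(\gG,z)$ that misses $\YY$.
So, $\YY$ is compact. Its projection to $\XX$ is closed and contains
the orbit of $\gL$, hence is $\XX$.

Let $(\gG,z)\in\YY$. The set $D:=(z+\iota(G))\cap H$ is a coset of
$\iota(G)\cap H$, hence dense in $H$, and
$D\cap W^\circ\subset z+\iota(\gG)\subset W$. As
$W=\overline{W^\circ}$ is compact, the last claim follows.
\end{proof}

Let $S:=\{s\in\TT : s+W=W\}$, a closed subgroup of $\TT$. Since
$S\subset W-W\subset H$, its elements also preserve $\partial W$.

\begin{prop}\label{param}
  There is a torus parametrization
  $\beta\!:\,\XX\longrightarrow\KK:=\TT/S$ whose singular points lie
  in a $\sigma$-compact null set.
\end{prop}
\begin{proof}
By Lemma~\ref{graph}, setting $\beta(\gG):=z+S$ for $(\gG,z)\in\YY$
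gives a well-defined map on $\XX$. Its graph is compact, so it is
continuous. By the invariance of $\YY$, it is a torus parametrization
for the homomorphism $t\mapsto\iota(t)+S$.

The set $N:=q(G\times\partial W)$ is $\sigma$-compact, $S$-invariant
and null by Fact~\ref{weil}. So, its image in $\KK$ is a
$\sigma$-compact null set. Let $\beta(\gG)=z+S$ with $z\notin N$. Then,
$(\gG,z+s)\in\YY$ for some $s\in S$, and
$\oplam_{z+s}(\partial W)=\varnothing$ because $z+s\notin N$. Hence,
$\gG=\oplam_{z+s}(W)=\oplam_z(W)$, and $z+S$ is non-singular.
\end{proof}

\subsection{The four properties}

No element of $\XX$ is empty, by Lemma~\ref{graph}. So, the open sets
$\XX[A]$, with $A$ open and relatively compact, cover $\XX$, and
$\XX=\XX[K]$ for some compact $K$. Applied to the translates of
$\gG\in\XX$, this gives $\gG-K=G$. Since $\gG\subset x+\oplam(W-h)$ for
some $(x,h)$, the set $\gG-\gG-\gG$ lies in $-x+\oplam(W-W-W+h)$ and is
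locally finite. Thus, $F:=(\gG-\gG-\gG)\cap(-K)$ is finite, and
$\gG-\gG\subset\gG+F$. This proves (1). Minimality now follows from
Fact~\ref{repetitive}.

As $G$ is Abelian, there is an invariant probability measure on $\XX$.
Let $\mu$ be any such measure. By Proposition~\ref{param} and
\eqref{haar}, $\mu$-almost every $\gG$ is alone in its fibre. For a
real $f\in C(\XX)$, define $g_f$ on $\KK$ by
\[
   g_f(z) \, := \, \max\{f(\gG) : \beta(\gG)=z\}.
\]
This bounded function is Borel, because
$\{g_f\ge c\}=\beta(\{f\ge c\})$ is closed, and $f=g_f\circ\beta$ holds
$\mu$-almost everywhere. Therefore,
$\int f\dd\mu=\int g_f\dd\theta_\KK$ does not depend on $\mu$, which
completes the proof of (2).

It also follows that the isometry $g\mapsto g\circ\beta$ from
$L^2(\KK,\theta_\KK)$ to $L^2(\XX,\mu)$ has all continuous functions in
its range, so is unitary. The functions $\xi\circ\beta$, with $\xi$ a
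character of $\KK$, thus form an orthonormal basis of continuous
eigenfunctions. Their eigenvalues are distinct, as the image of $G$ is
dense in $\KK$. Since eigenfunctions for distinct eigenvalues are
orthogonal, every eigenfunction is a multiple of some
$\xi\circ\beta$. This proves (3). Finally, the characters separate the
points of $\KK$, so the eigenfunctions separate any two elements in
different fibres. This gives (4), and the proof of Theorem~\ref{main}
is complete. \qed

\section{The non-regular and the crystallographic case}\label{further}

Since Section~\ref{construction} involves no measure, it also covers
the two extreme separation properties. The first part of the following
result is due to Aujogue for $\RR^d$ and for second countable groups
\cite{Au1,Au2}. The second is the main implication in the
characterization of crystallographic sets in \cite{BLM}.

\begin{coro}
  Let $(\XX,G)$ be a minimal point set dynamical system and
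  $\gL\in\XX$ a Meyer set.
\begin{itemize}
\item[(a)] If the continuous eigenfunctions separate $\gL$ from all
  other elements of\/ $\XX$, then $\gL$ is a generic model set.
\item[(b)] If they separate all elements of\/ $\XX$, then the periods
  of $\gL$ form a lattice in $G$.
\end{itemize}
\end{coro}
\begin{proof}
We may assume $0\in\gL$. Part (a) is Fact~\ref{eigen} combined with
Proposition~\ref{scheme}. In (b), there are no singular points, so
$\partial W=\varnothing$ and $W$ is compact and open in $H$. Its
stabilizer $S$ is then a compact open subgroup of $H$. So, $\oplam(S)$
is a model set, hence relatively dense \cite{Moo1}, and it consists of
periods of $\gL$. The group of periods is also discrete, because it is
contained in $\gL$.
\end{proof}

\end{document}
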